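\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}
\setenumerate{label=(\roman*)}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sys}{sys}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Spinc}{\mathrm{Spin}^c}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Surgery and intermediate curvature]{Surgery and classification for manifolds with positive intermediate curvature}
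\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that positive $m$-intermediate curvature on closed $n$-manifolds, $m\geq2$, is preserved by all surgeries of codimension greater than $1+2(m-1)(2n-m-2)/m^2$. This was known in codimension at least $n-m+2$. The new bound allows codimension four as soon as $m\geq 4n/5$. For such $m$ we deduce that $\bS^3\times B^{n-3}$ has positive $m$-intermediate curvature for every closed manifold $B$. We also deduce that a closed simply connected manifold with $n\geq7$ and torsion-free $H_2$ admits such a metric exactly when it admits positive scalar curvature. For every fixed $m\geq3$, the macroscopic dimension of our examples grows linearly with $n$.
\end{abstract}

\maketitle

\section{Introduction}
This paper studies how much a positive lower bound on intermediate curvature restricts the topology of a manifold. By the Bonnet--Myers theorem, one circle factor rules out positive Ricci curvature. Positive scalar curvature is far more flexible. It does not exist on $\bT^n$ \cite{SY,GL1}, but it survives all surgeries of codimension at least three \cite{SY,GL2}. That surgery theorem led to the classification of the simply connected manifolds of dimension at least five that carry it \cite{GL2,St1}. Brendle--Hirsch--Johne \cite{BHJ} introduced a family of conditions joining these two extremes.

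\begin{definition}
Let $V$ be an $m$-plane tangent to $(N^n,g)$, and let $e_1,\dots,e_n$ be an orthonormal basis whose first $m$ vectors span $V$. The \emph{$m$-intermediate curvature} of $V$ is
\[
C_m(V)=\sum_{i=1}^m\sum_{j=i+1}^n\Rm(e_i,e_j,e_i,e_j).
\]
We write $C_m>0$ if this number is positive for all $V$. Thus $C_1$ is the Ricci curvature, and $C_{n-1}=C_n$ is half the scalar curvature. By averaging, $C_m>0$ implies positive scalar curvature.
\end{definition}

The model $\bS^{n-m+1}\times\bR^{m-1}$ suggests that a manifold with $C_m\geq1$ is large in at most $m-1$ directions. In low dimensions there is much evidence for this. For $n\leq7$, no product $E^{n-m}\times\bT^m$ with $E$ closed has $C_m>0$ \cite{BHJ}. In the same dimensions, Chen--Hong \cite{CH1} proved that a closed orientable manifold with $C_m\geq n-m$ and a map of nonzero degree to $E^{n-m+1}\times\bT^{m-1}$ satisfies
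\begin{equation}\label{eq:CH}
\sys_{n-m+1}(N,g)\leq|\bS^{n-m+1}|.
\end{equation}
Here $\sys_j$ is the least volume of a homologically nontrivial $j$-cycle. Their theorem extends \cite{BBN,Zhu,CLZ}. Mazurowski--Wang--Yao \cite{MWY} found related obstructions in the homology of the universal cover, and Xu \cite{Xu} raised the question whether $C_m\geq1$ forces finite Urysohn $(m-1)$-width.

Xu also showed that this picture needs a correction. He constructed metrics with $C_m>0$ on $\bS^{n-m}\times\bT^m$ whenever
\begin{equation}\label{eq:range}
n(m-2)>m^2-2,
\end{equation}
which for $n\geq8$ means $3\leq m\leq n-3$. There are further complete noncompact examples in \cite{Xu,CH2}. All these examples are large in at most $m$ directions, so they miss the prediction by one. They leave open whether the obstruction and the systolic inequality return once a few more circle factors are present.

On the constructive side, it was observed in \cite{BHJ} that Hoelzel's theorem \cite{Hoe} preserves $C_m>0$ under surgeries of codimension at least $n-m+2$. The usual method stops there, because the neck $\bS^k\times\bR^{n-k}$ of a surgery of codimension $k+1$ has $C_m>0$ only for $k\geq n-m+1$. We show that surgery is possible far beyond this limit. Put
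\begin{equation}\label{eq:kappa}
\kappa(n,m)=\frac{2(m-1)(2n-m-2)}{m^2}.
\end{equation}

\begin{theorem}\label{thm:surgery}
Let $2\leq m\leq n-1$, and let $N^n$ be a closed manifold admitting a metric with $C_m>0$. If $N'$ is obtained from $N$ by a surgery of codimension $k+1$ with $k>\kappa(n,m)$, then $N'$ admits a metric with $C_m>0$.
\end{theorem}

To compare with the earlier results, note that
\begin{equation}\label{eq:compare}
\kappa(n,m)=n-m-\frac{m-2}{m^2}\big(n(m-2)-m^2+2\big)
\qquad\text{and}\qquad \kappa(n,m)<\frac{4n}{m}-2 .
\end{equation}
If \eqref{eq:range} fails, then $k>\kappa(n,m)$ forces $k\geq n-m+1$, and the theorem is that of Hoelzel. Under \eqref{eq:range} it is new. It replaces a codimension of size $n-m$ by one of size at most $4n/m$. In particular, codimension four is allowed for all $m\geq4n/5$.

The first consequence is that the base of a fiber bundle imposes no restriction once the fiber has dimension greater than $\kappa(n,m)$.

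\begin{theorem}\label{thm:bundle}
Let $2\leq m\leq n-1$ and $k>\kappa(n,m)$. Let $F^k$ be a closed Riemannian manifold with nonnegative sectional curvature and positive Ricci curvature. Then every $F$-bundle with structure group $\operatorname{Isom}(F)$ over any closed manifold $B^{n-k}$ admits a metric with $C_m>0$.
\end{theorem}

For example, $B^q\times\bS^k$ has $C_3>0$ for every closed $B$ when $k\geq2$ and $k>8q-20$. The manifold $\bT^7\times\bS^4$ has $C_6>0$, and $B^{n-3}\times\bS^3$ has $C_m>0$ for each $m\geq 4n/5$.

\begin{corollary}\label{cor:large}
Let $2\leq m\leq n-1$, $2\leq k\leq n-1$ and $k>\kappa(n,m)$. For every $L>0$ there is a metric $g$ on $N=\bT^{n-k}\times\bS^k$ with $C_m\geq n-m$ such that
\begin{enumerate}
\item the universal cover has infinite Urysohn $(n-k-1)$-width;
\item $\sys_j(N,g)\geq L$ for every $j\notin\{0,k\}$ with $H_j(N;\bZ)\neq0$.
\end{enumerate}
\end{corollary}

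For $3\leq m\leq n-2$, the corollary allows any torus of dimension at most $(1-2/m)^2n+2$. Hence no number of circle factors depending only on $m$ restores the obstruction of \cite{BHJ}, or the inequality \eqref{eq:CH}, in all dimensions. For $m\geq4n/5$ the examples reach macroscopic dimension $n-3$. According to the preprint \cite{OAI}, positive scalar curvature alone gives the upper bound $n-2$.

The second consequence is a Gromov--Lawson--Stolz theorem for intermediate curvature.

\begin{theorem}\label{thm:class}
Let $n\geq7$ and $2\leq m\leq n-1$. Assume $\kappa(n,m)<3$, which holds if $m\geq 4n/5$ or $m=n-2$. For a closed simply connected $n$-manifold $N$ with $H_2(N;\bZ)$ torsion-free, the following are equivalent:
\begin{enumerate}
\item $N$ admits a metric with $C_m>0$;
\item $N$ admits a metric of positive scalar curvature;
\item $N$ is not spin, or $N$ is spin and $\alpha(N)=0\in KO_n$.
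\end{enumerate}
\end{theorem}

We now describe the proof of Theorem \ref{thm:surgery}. Consider a Gromov--Lawson neck, on which the normal spheres have radius $\rho$. Its bending creates negative curvature. The large curvature of the normal spheres does not compensate for this, since it makes no contribution to $C_m(V)$ when $V$ is orthogonal to them. We therefore multiply the neck by the conformal factor $\rho^{-4/m}$, so that the surgery sphere expands while the normal spheres shrink. When $\rho$ decays exponentially, the decisive planes then have curvature equal to a positive multiple of $k-\kappa(n,m)$, up to nonnegative terms. This margin lets us slow the decay until $\rho$ is constant, and the neck can then be capped.

The construction is equivariant, so it produces a warped product metric on $B\times\bS^k$. Replacing the sphere by a small copy of $F$ gives Theorem \ref{thm:bundle}. For Theorem \ref{thm:class}, surgery reduces the question to spin or spin$^c$ bordism over a product of copies of $\CP^\infty$. We show that the relevant classes are represented by bundles to which our constructions apply.

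The idea of expanding the base against a shrinking sphere comes from Xu's examples \cite{Xu}. There the base has dimension $m$, so only one $m$-plane is orthogonal to the fiber, and the exponent is chosen to cancel its second order terms. For larger bases that cancellation is not available, and our exponent is different. Conformal necks appear in \cite{MW,Hoe}, and Antonelli--Xu \cite{AX} built a related tunnel for spectral Ricci curvature. The reduction to bordism follows \cite{GL2,St1,BL}.

Two questions remain open. First, we do not prove that $\kappa(n,m)$ is optimal in the range \eqref{eq:range}. We do show that the equivariant theorem fails in codimension three (Proposition \ref{prop:sharp}), so that version is optimal when $\kappa(n,m)<3$. We do not know whether $\bT^{n-2}\times\bS^2$ can carry a non-symmetric metric with $C_m>0$ in this range. Second, we do not know whether torsion in $H_2$ can be allowed in Theorem \ref{thm:class}.

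Section \ref{sec:prelim} collects curvature formulas and the results we quote from bordism theory. Section \ref{sec:surgery} proves Theorem \ref{thm:surgery}. Section \ref{sec:bundle} proves Theorem \ref{thm:bundle} and Corollary \ref{cor:large}. Section \ref{sec:class} proves Theorem \ref{thm:class}.

\section{Preliminary}\label{sec:prelim}
Throughout the paper we write
\[
\theta=\frac2m,\qquad \Lambda=\frac{(m-1)(2n-m-2)}2,\qquad\text{so that}\quad \kappa(n,m)=\theta^2\Lambda .
\]
The sum defining $C_m$ has $\Lambda+n-1$ terms.

\begin{lemma}\label{lem:conf}
Let $\tilde g=e^{2u}g$ and $T=\nabla^2u-du\otimes du$. Then
\begin{equation}\label{eq:conf}
e^{2u}C_m^{\tilde g}(V)=C^g_m(V)-m\tr T-(n-1-m)\tr_VT-(\Lambda+n-1)|\nabla u|^2,
\end{equation}
where the right-hand side is computed with $g$.
\end{lemma}
\begin{proof}
The sectional curvatures satisfy $e^{2u}\tilde K_{ij}=K_{ij}-T_{ii}-T_{jj}-|\nabla u|^2$. In the sum defining $C_m$, each index $i\leq m$ occurs $n-1$ times and each index $i>m$ occurs $m$ times.
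\end{proof}

\begin{lemma}\label{lem:alg}
Let $V$ be an $m$-plane and $\pi$ the orthogonal projection onto $V$.
\begin{enumerate}[label=(\alph*)]
\item If the sectional curvature is nonnegative, then $C_m(V)\geq\Ric(e,e)$ for every unit vector $e\in V$.
\item Suppose that $e_1,\dots,e_n$ is an orthonormal basis such that the $e_a\wedge e_b$ are eigenvectors of the curvature operator, with eigenvalues $K_{ab}$. Put $\xi_a=|\pi e_a|^2$. Then
\[
C_m(V)=\sum_{a<b}\omega_{ab}K_{ab},\qquad\text{where}\quad \tfrac12(\xi_a+\xi_b)\leq\omega_{ab}\leq\xi_a+\xi_b .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take $e$ as the first vector in the definition. For (b), $C_m(V)$ is the trace of the curvature operator minus its trace over $\bigwedge^2V^\perp$. So the formula holds with
\[
\omega_{ab}=1-|(1-\pi)e_a\wedge(1-\pi)e_b|^2=\xi_a+\xi_b-\xi_a\xi_b+\langle\pi e_a,\pi e_b\rangle^2 .
\]
The bounds follow from $0\leq\langle\pi e_a,\pi e_b\rangle^2\leq\xi_a\xi_b\leq\frac12(\xi_a+\xi_b)$.
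\end{proof}

\begin{lemma}\label{lem:num}
Let $2\leq m\leq n-1$. If \eqref{eq:range} holds and $k>\kappa(n,m)$ is an integer, then $m\geq3$, $n\geq m+3$, $k\geq3$, and
\[
c_1:=mk-(n-1)-\theta\Lambda>0 .
\]
\end{lemma}
\begin{proof}
Condition \eqref{eq:range} reads $(m-2)(n-m-2)>2$, which gives the first two claims. Then $\kappa(n,m)>2(m-1)(m+2)/m^2>2$, so $k\geq3$. Finally $mk>m\theta^2\Lambda=2\theta\Lambda$, and hence
\[
c_1>\theta\Lambda-(n-1)=\frac{n(m-2)-m^2+2}{m}>0.\qedhere
\]
\end{proof}

\subsection{Bordism}
The next two results are needed only for Theorem \ref{thm:class}. For a space $X$, let $T_j(X)\subset\Omega^{\Spin}_j(X)$ be the subgroup of classes of the form $E\to B\to X$. Here $B$ is a closed spin manifold and $E\to B$ is an $\HP^2$-bundle with structure group $PSp(3)=\operatorname{Isom}(\HP^2)$.

\begin{theorem}[Stolz, Kreck--Stolz]\label{thm:stolz}\leavevmode
\begin{enumerate}[label=(\alph*)]
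\item \textnormal{\cite{St1,KS}} The kernel of $\alpha:\Omega_j^{\Spin}\to KO_j$ is $T_j(\mathrm{pt})$.
\item \textnormal{\cite{St2}} For a CW complex $X$, every element in the kernel of the natural map $\Omega_j^{\Spin}(X)\to ko_j(X)$ has an odd multiple in $T_j(X)$.
\end{enumerate}
\end{theorem}

The following form of the Gromov--Lawson argument is standard; compare \cite{BL}.

\begin{lemma}\label{lem:bordism}
Let $\mathcal B$ be $B\Spin\times(\CP^\infty)^s$ or $B\Spinc\times(\CP^\infty)^s$. Let $N^n$, $n\geq7$, be a closed simply connected manifold with a $\mathcal B$-structure inducing an isomorphism on $\pi_2$. If $N$ is $\mathcal B$-bordant to $N_0$, then $N$ is obtained from the disjoint union of $N_0$ and some standard spheres by surgeries of codimension at least four.
\end{lemma}
\begin{proof}
Let $W$ be a bordism. Since $\dim W\geq8$, interior surgeries make $W\to\mathcal B$ four-connected \cite[Proposition 4]{Kre}. As $\pi_1(\mathcal B)=\pi_3(\mathcal B)=0$, the pair $(W,N)$ is then three-connected. By \cite[Theorem 3]{Wal}, $W$ is built on $N$ with handles of index at least four. Dually, it is built on $N_0$ with handles of index at most $n-3$.
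\end{proof}

\section{Proof of the surgery theorem}\label{sec:surgery}
If \eqref{eq:range} fails, then $k\geq n-m+1$ by \eqref{eq:compare}, and Theorem \ref{thm:surgery} follows from \cite[Theorem A]{Hoe}, as noted in \cite{BHJ}. In the remaining cases we prove a more precise statement.

\begin{theorem}\label{thm:equiv}
Assume \eqref{eq:range} and $k>\kappa(n,m)$, and put $d=n-k-1\geq0$. Let a compact Lie group $G$ act isometrically on a closed manifold $(N^n,g)$ with $C_m>0$. Let $\bS^d\times D^{k+1}\subset N$ be an equivariant embedding, where $G$ acts trivially on $\bS^d$ and orthogonally on $D^{k+1}$. Then
\[
N'=\big(N\setminus(\bS^d\times \operatorname{int}D^{k+1})\big)\cup\big(D^{d+1}\times\bS^k\big)
\]
has a $G$-invariant metric with $C_m>0$.
\end{theorem}

The numerical hypotheses of Theorem \ref{thm:equiv} are in force for the rest of this section.

\subsection{The neck}
For a positive function $\rho$ on an interval $I$, consider the metrics
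\[
h_\rho=g_{\bS^d}+dr^2+\rho(r)^2g_{\bS^k},\qquad \tilde h_\rho=\rho^{-2\theta}h_\rho
\]
on $\bS^d\times I\times\bS^k$. Both spheres have their unit round metrics.

\begin{lemma}\label{lem:neck}
There is $\epsilon\in(0,\theta/(2k))$, depending only on $n,m,k$, such that $\tilde h_\rho$ has $C_m>0$ wherever
\begin{equation}\label{eq:profile}
0<\rho\leq1,\qquad 0\leq\rho'\leq1,\qquad 0\leq\rho\rho''<\min\Big\{\frac\theta2,\ (1+\epsilon)(\rho')^2+\epsilon\rho^2\Big\}.
\end{equation}
\end{lemma}
\begin{proof}
Write $\lambda=(\rho')^2$ and $b=\rho\rho''$. Given an $m$-plane $V$, let $\nu$, $\zeta$, $\xi$ be the traces over $V$ of the orthogonal projections onto $T\bS^d$, $\bR\partial_r$, $T\bS^k$. These numbers are nonnegative, with $\nu\leq d$, $\zeta\leq1$ and $\nu+\zeta+\xi=m$.

The curvature operator of $h_\rho$ is diagonal in an adapted frame. Its eigenvalues are $1$ on $\bigwedge^2T\bS^d$, $(1-\lambda)/\rho^2$ on $\bigwedge^2T\bS^k$, $-b/\rho^2$ on $\partial_r\wedge T\bS^k$, and zero otherwise. Lemma \ref{lem:alg}(b) gives
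\[
\rho^2C_m^{h_\rho}(V)\geq\frac{(d-1)_+}2\rho^2\nu+\frac{k-1}2(1-\lambda)\xi-b(k\zeta+\xi).
\]
Let $u=-\theta\log\rho$, and let $P$ be the projection onto $T\bS^k$. Then $\rho^2|\nabla u|^2=\theta^2\lambda$ and
\[
\rho^2T=\big(\theta(1-\theta)\lambda-\theta b\big)dr^2-\theta\lambda P .
\]
By Lemma \ref{lem:conf},
\begin{equation}\label{eq:neck}
\rho^2e^{2u}C_m^{\tilde h_\rho}(V)\geq\frac{(d-1)_+}2\rho^2\nu+X\xi+L(\zeta,b),
\end{equation}
where
\begin{align*}
X&=\frac{k-1}2(1-\lambda)+(n-1-m)\theta\lambda-b,\\
L(\zeta,b)&=-kb\zeta+\big(m+(n-1-m)\zeta\big)\big(\theta b-\theta(1-\theta)\lambda\big)\\
&\qquad+mk\theta\lambda-(\Lambda+n-1)\theta^2\lambda .
\end{align*}

By Lemma \ref{lem:num} and \eqref{eq:profile}, we have $X\geq\theta(1-\lambda)+\theta\lambda-b\geq\theta/2$. If $d\geq2$ we use $\nu+\xi\geq m-1$, and if $d\leq1$ we use $\xi\geq m-2\geq1$. In both cases,
\begin{equation}\label{eq:reserve}
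\frac{(d-1)_+}2\rho^2\nu+X\xi\geq\frac\theta2\rho^2 .
\end{equation}

The function $L$ is affine in each of $\zeta$ and $b$. Since $m\theta=2$,
\begin{equation}\label{eq:key}
L(1,0)=\theta c_1\lambda,\qquad L(1,\lambda)=(k-\theta^2\Lambda)\lambda=\big(k-\kappa(n,m)\big)\lambda .
\end{equation}
Both coefficients of $\lambda$ are positive. So we can fix $\epsilon\in(0,\theta/(2k))$, depending only on $n,m,k$, with $L(1,b)\geq0$ for $0\leq b\leq(1+\epsilon)\lambda$. For $b\geq0$ we also have $L(0,b)\geq L(0,0)\geq L(1,0)\geq0$. Hence $L(\zeta,b)\geq0$ whenever $0\leq\zeta\leq1$ and $0\leq b\leq(1+\epsilon)\lambda$.

Finally, $\partial L/\partial b\geq-k$. Thus \eqref{eq:profile} implies $L(\zeta,b)\geq-k\epsilon\rho^2>-\frac\theta2\rho^2$. Together with \eqref{eq:neck} and \eqref{eq:reserve}, this proves the lemma.
\end{proof}

The point of \eqref{eq:profile} is that the coefficient of $(\rho')^2$ exceeds one. This lets us bring $\rho'/\rho$ down to zero, however large it is at first.

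\begin{lemma}\label{lem:profile}
For every $r_3\in(0,\frac12]$ there is a smooth function $\rho$ on $(-\infty,2r_3]$ that satisfies \eqref{eq:profile}, equals $r$ near $2r_3$, and is constant near $-\infty$.
\end{lemma}
\begin{proof}
Put $\rho=r$ for $r\geq r_3$. We continue $\rho$ to the left as a $C^1$ function in three pieces.

First solve $\rho'=(\rho/r_3)^{\theta/4}$ until $(\rho')^2=\theta/8$. This happens at a finite value of $r$, where $\rho>0$. On this piece $\rho\rho''=\frac\theta4(\rho')^2$, so \eqref{eq:profile} holds.

Next let $x=\rho'/\rho$ solve $x'=\frac\epsilon2(1+x^2)$. As $r$ decreases, $x$ decreases to zero within a finite interval, on which $\rho$ stays positive. On this piece
\[
\rho\rho''=\Big(1+\frac\epsilon2\Big)(\rho')^2+\frac\epsilon2\rho^2>0 .
\]
Hence $(\rho')^2\leq\theta/8$ and $\rho\rho''\leq\theta/4+\epsilon/2<\theta/2$. So \eqref{eq:profile} holds again.

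To the left of the zero of $x$, let $\rho$ be constant.

The resulting function is convex, $C^1$ and piecewise smooth. The strict inequality in \eqref{eq:profile} holds with a uniform margin on every piece. Now convolve with an even nonnegative mollifier of small support. This preserves convexity, the bounds on $\rho'$, and the two affine ends. The functions $\rho$ and $\rho'$ change by a uniformly small amount, and the new $\rho''$ is an average of nearby old values. So \eqref{eq:profile} is preserved.
\end{proof}

\subsection{Attaching the neck}
\begin{proof}[Proof of Theorem \ref{thm:equiv}]
Let $S=\bS^d\times\{0\}$, and let $r$ be the distance to $S$. Make the given normal framing orthonormal by polar decomposition. The normal exponential map then identifies a tube $\{r\leq r_0\}$ equivariantly with $\bS^d\times D^{k+1}(r_0)$. By uniqueness of invariant tubular neighborhoods \cite[Chapter VI]{Bre}, we may use this identification to form $N'$.

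On the tube let $g_0=g_{\bS^d}+dr^2+r^2g_{\bS^k}$, and put $g^\tau=(1-\tau)g+\tau g_0$ for $\tau\in[0,1]$. These are smooth invariant metrics, and $g^\tau(\partial_r,\cdot)=dr$ by the Gauss lemma. Let $P$ be the $g^\tau$-orthogonal projection onto the tangent spaces of the normal $k$-spheres. Then $dr^2+P$ is the projection onto the tangent spaces of the normal discs. It is a smooth tensor, and along $S$ it agrees with the Hessian of the smooth function $r^2/2$. Therefore
\begin{equation}\label{eq:hess}
\nabla^2r=\frac1rP+O(1),\qquad \Rm=O(1)
\end{equation}
for $g^\tau$, uniformly in $\tau$. Below, $C$ denotes constants depending only on $g$, the tube and $m$.

\medskip
\textbf{Step 1: make the metric a constant multiple of $r^{-2\theta}g$ near $S$.}
\smallskip

Let $a(r)$ be smooth with $0\leq a\leq\theta$, and let $u=u(r)$ satisfy $u'=-a/r$. By \eqref{eq:hess},
\[
r^2T=(a-a^2-ra')\,dr^2-aP+O(ar).
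\]
We insert this in \eqref{eq:conf}, using $a-a^2\geq0$, $0\leq\tr_Vdr^2\leq1$ and $\tr_VP\geq0$. For $\tilde g=e^{2u}g$ we obtain
\begin{equation}\label{eq:step1}
\begin{split}
r^2\big(e^{2u}C^{\tilde g}_m(V)-C^g_m(V)\big)&\geq a\big(mk-(n-1)-\Lambda a-Cr\big)-(n-1)|ra'|\\
&\geq a(c_1-Cr)-(n-1)|ra'| .
\end{split}
\end{equation}
Let $c_0=\min C_m^g>0$. Fix $r_1<r_0$ with $Cr_1\leq c_1/2$, and put $\delta=c_1/(2(n-1))$. Choose a cutoff $0\leq\chi\leq1$ equal to $1$ on $[0,r_1/2]$ and to $0$ on $[r_1,\infty)$. Choose a smooth function $\psi$ on $\bR$ with $0\leq\psi'\leq1$, $\psi=0$ on $[0,\infty)$, and $\psi(t)\to-\infty$ as $t\to-\infty$. For $r_2<r_1/2$ define
\[
a(r)=\theta\chi(r)\,e^{\psi(\delta\log(r_2/r))},\qquad u(r)=\int_r^{r_1}\frac{a(s)}s\,ds .
\]
Then $|ra'|\leq\delta a+\theta|r\chi'|e^{\psi}$. The last term is supported in $[r_1/2,r_1]$ and tends to zero uniformly as $r_2\to0$. For small $r_2$ we therefore have
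\[
(n-1)|ra'|<\frac{c_1}2a+c_0r^2 .
\]
By \eqref{eq:step1}, the metric $e^{2u}g$ has $C_m>0$ on $N\setminus S$. It equals $g$ for $r\geq r_1$. For $r\leq r_2$ it equals $Ar^{-2\theta}g$, where $A>0$ is a constant.

\medskip
\textbf{Step 2: replace $g$ by $g_0$ closer to $S$.}
\smallskip

Let $0<\eta<\min\{r_2,1\}$. By varying slowly in $\log r$, we find $r_3\in(0,\eta/2)$ and a smooth function $\tau(r)\in[0,1]$ such that
\[
\tau=0\ \text{ for }r\geq\eta,\qquad\tau=1\ \text{ for }r\leq2r_3,\qquad|r\tau'|+|r^2\tau''|\leq\eta .
\]
Put $\hat g=g+\tau(r)(g_0-g)$. At a point where $\tau(r)=\tau_0$, the tensor $\hat g-g^{\tau_0}$ vanishes. In fixed smooth charts of the tube, its first and second derivatives there are $O(\eta/r)$ and $O(\eta/r^2)$. So \eqref{eq:hess} gives
\[
\nabla^2_{\hat g}r=\frac1rP+O(1+\eta/r),\qquad\Rm_{\hat g}=O(1+\eta/r^2).
\]
Repeat the computation \eqref{eq:step1} for $\hat g$, with $a\equiv\theta$ and $e^{2u}=Ar^{-2\theta}$. For $\tilde g=e^{2u}\hat g$ and $r\leq\eta$, it yields
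\[
r^2e^{2u}C_m^{\tilde g}(V)\geq\theta c_1-C\eta .
\]
This is positive once $\eta$ is small. For $r\leq2r_3$ the new metric is $Ar^{-2\theta}g_0$, which is $A\tilde h_\rho$ with $\rho=r$.

\medskip
\textbf{Step 3: insert the neck and close it.}
\smallskip

Replace the region $\{r\leq2r_3\}$ by $A\tilde h_\rho$, with $\rho$ given by Lemma \ref{lem:profile}. This metric has $C_m>0$ by Lemma \ref{lem:neck}. Its end is a constant multiple of $g_{\bS^d}+dr^2+\rho_\infty^2g_{\bS^k}$ for some $\rho_\infty>0$.

On $D^{d+1}$ take a metric $g_D=dt^2+f(t)^2g_{\bS^d}$, where $f$ is concave, equals $\frac12\sin2t$ near $t=0$, and equals $1$ near the boundary. For $d=0$ this is just an interval. The product $g_D+\rho_\infty^2g_{\bS^k}$ has nonnegative sectional curvature. The kernel of its Ricci tensor has dimension at most two. Since $m\geq3$, Lemma \ref{lem:alg}(a) shows that it has $C_m>0$.

Truncate the end of the neck and attach the appropriate constant multiple of this product. The resulting manifold is $N'$. Every step preserves $G$-invariance, so the proof is complete.
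\end{proof}

\section{Proof of the existence on fiber bundles}\label{sec:bundle}
Let $(B^q,\hat g)$ be closed, let $u\in C^\infty(B)$, and let $n=q+k$. For an $m$-plane $V\subset TB$, let $Q(V)$ be the right-hand side of \eqref{eq:conf}, computed on $(B,\hat g)$ but with this value of $n$ in the coefficients. For any Riemannian manifold $F^k$, the metric $e^{2u}(\hat g+g_F)$ on $B\times F$ then satisfies
\begin{equation}\label{eq:Q}
e^{2u}C_m(V)=Q(V)\qquad\text{for }V\subset TB .
\end{equation}

\begin{lemma}\label{lem:shrink}
Let $2\leq m\leq n$, and let $F^k$ be closed with nonnegative sectional curvature and positive Ricci curvature. Suppose that $Q(V)>0$ for all $m$-planes $V\subset TB$; this is no condition if $q<m$. Then every $F$-bundle $E\to B$ with structure group $\operatorname{Isom}(F)$ has a metric with $C_m>0$.
\end{lemma}
\begin{proof}
Choose a connection. It defines metrics $g_t$ for which $E\to(B,\hat g)$ is a Riemannian submersion with totally geodesic fibers $(F,t^2g_F)$. We identify $(TE,g_t)$ with $(TE,g_1)$ by rescaling vertical vectors. O'Neill's formulas \cite[Chapter 9]{Bes} give, as $t\to0$,
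\[
\Rm_{g_t}=t^{-2}\Rm_F+O(1).
\]
They also show that the sectional curvature of a horizontal plane converges to that of $B$. The curvature of a plane spanned by a horizontal and a vertical vector converges to zero. The Hessian of the pullback of $u$ converges to the pullback of its Hessian. All these limits are uniform. For $\tilde g_t=e^{2u}g_t$, Lemma \ref{lem:conf} therefore gives
\[
e^{2u}C_m^{\tilde g_t}(V)=t^{-2}\Phi(V)+Q_t(V).
\]
Here $\Phi$ is the $m$-intermediate curvature of the tensor $\Rm_F$, extended by zero on horizontal vectors. The functions $Q_t$ are uniformly bounded and uniformly Lipschitz on each Grassmannian, and $Q_t\to Q$ uniformly on horizontal planes.

It follows that $Q_t>0$ on a fixed neighborhood of the set of horizontal $m$-planes when $t$ is small. By Lemma \ref{lem:alg}(a), we have $\Phi\geq0$, and $\Phi(V)>0$ unless $V$ is horizontal. So $\Phi$ has a positive lower bound outside that neighborhood. Hence $C_m^{\tilde g_t}>0$ for small $t$.
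\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bundle}]
Put $q=n-k$. If $q<m$, Lemma \ref{lem:shrink} applies directly. So assume $q\geq m$. Then $\kappa(n,m)<k\leq n-m$, and \eqref{eq:compare} shows that \eqref{eq:range} holds.

Let $f$ be a Morse function on $B$ with distinct critical values, and let $G=O(k+1)$. The function $f(x)+|y|^2$ is a proper $G$-invariant Morse function on $B\times\bR^{k+1}$. Its critical points lie in $B\times\{0\}$ and have index at most $q$. Its low level sets are empty, and its high level sets are equivariantly diffeomorphic to $B\times\bS^k$.

Passing a critical point of index zero adds a sphere with an orthogonal action, to which we give the round metric. Passing a critical point of index $i\geq1$ performs an equivariant surgery on $\bS^{i-1}\times D^{n+1-i}$. A Morse chart for $f$ shows that $G$ acts trivially on the first factor and orthogonally on the second. The codimension is $n+1-i\geq k+1$. By Theorem \ref{thm:equiv} and induction, $B\times\bS^k$ has a $G$-invariant metric with $C_m>0$.

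The isotropy group $O(k)$ acts trivially on $TB$ and by its standard representation on $T\bS^k$. So an invariant metric is a warped product, and we can write it as $e^{2u}(\hat g+g_{\bS^k})$ with $u$ and $\hat g$ defined on $B$. By \eqref{eq:Q} we have $Q>0$. Lemma \ref{lem:shrink} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:large}]
Let $q=n-k$ and $\bT^q=\bR^q/\bZ^q$. By Theorem \ref{thm:bundle} and scaling, $N$ has a metric with $C_m\geq n-m$. Let $g_\ell$ be its pullback under the covering $(x,y)\mapsto(\ell x,y)$. Then $g_\ell$ has $C_m\geq n-m$, and $g_\ell\geq c(\ell^2|dx|^2+g_{\bS^k})$ with $c>0$ independent of $\ell$.

The universal cover is bi-Lipschitz to $\bR^q\times\bS^k$. So (i) follows from Lebesgue's covering theorem.

For (ii), let $\omega$ be the volume form of $\bS^k$, normalized to have integral one. The homology of $N$ is torsion-free, and the forms $dx_I$ and $dx_I\wedge\omega$ represent a basis of its integral cohomology. In a degree $j\notin\{0,k\}$, each of them has $I\neq\emptyset$, so its $g_\ell$-comass is at most $C/\ell$. A nontrivial $j$-cycle has a nonzero integer period on one of these forms. Its volume is thus at least $\ell/C$. Take $\ell\geq CL$.
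\end{proof}

The proof of Theorem \ref{thm:bundle} builds $\bT^{n-2}\times\bS^2$ from round spheres by $O(3)$-equivariant surgeries of codimension at least three. So the next proposition shows that Theorem \ref{thm:equiv} never extends to all surgeries of codimension at least three.

\begin{proposition}\label{prop:sharp}
For $2\leq m\leq n-2$, no $O(3)$-invariant metric on $\bT^{n-2}\times\bS^2$ has $C_m>0$.
\end{proposition}
\begin{proof}
Let $q=n-2$. An invariant metric has the form $g_B+\varphi^2g_{\bS^2}$. On horizontal planes, $C_m(V)=C_m^{g_B}(V)-2\varphi^{-1}\tr_V\nabla^2\varphi$. If this is positive, averaging over $V$ gives
\[
-\gamma\Delta\varphi+R_{g_B}\varphi>0,\qquad\gamma=\frac{4(q-1)}{2q-m-1}\leq4 .
\]
Hence $-4\Delta+R_{g_B}$ is a positive operator on $\bT^q$. For $q=2$ this contradicts the Gauss--Bonnet theorem. For $q\geq3$ it makes the conformal Laplacian positive. Then $\bT^q$ has a metric of positive scalar curvature, contradicting \cite{GL1}.
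\end{proof}

\section{Proof of the classification}\label{sec:class}
Call a closed manifold \emph{fibered} if each component is a bundle with structure group $\operatorname{Isom}(F)$, where the closed fiber $F$ has dimension at least three, nonnegative sectional curvature and positive Ricci curvature. The base may be a point. The product of a fibered manifold with any closed manifold is fibered. So the classes with a fibered representative form an ideal $\mathcal F_*\subset\Omega_*^{\Spinc}$.

We use the standard isomorphism
\begin{equation}\label{eq:smith}
\Omega_{j+2}^{\Spin}(X\times\CP^\infty)\cong\Omega_{j+2}^{\Spin}(X)\oplus\Omega_j^{\Spinc}(X).
\end{equation}
It sends a manifold $M$ with a class $x\in H^2(M;\bZ)$ to the pair $(M,Y)$, where $Y\subset M$ is dual to $x$. The determinant line bundle $L$ of $Y$ is its normal bundle. On the second summand, the inverse sends $Y$ to the $\bS^2$-bundle $S(L\oplus\bR)\to Y$, with $x$ dual to the section of north poles. Indeed, this section has normal bundle $L$, and the total space bounds the spin manifold $D(L\oplus\bR)$ over $X$.

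\subsection{Fibered representatives}
For related uses of bundles in spin$^c$ bordism, see Botvinnik--Rosenberg \cite{BR}.

\begin{proposition}\label{prop:fibered}
For $j\geq5$ and $s\geq0$, every class in $\Omega_j^{\Spinc}((\CP^\infty)^s)$ has a fibered representative.
\end{proposition}
\begin{proof}
Products of complex projective spaces represent a basis of the homology of $(\CP^\inf{}ty)^s$. By the Atiyah--Hirzebruch spectral sequence, the group is therefore spanned by the products $Y\times\CP^{a_1}\times\dots\times\CP^{a_s}$ with $Y$ spin$^c$. If $\sum a_i\geq2$, such a product is fibered. Otherwise $\dim Y\geq3$. So it suffices to show that
\[
\mathcal F_j=\Omega_j^{\Spinc}\qquad\text{for }j\geq3 .
\]
We show that each class has both an odd multiple and a multiple by a power of two in $\mathcal F_j$.

Let $x$ be the hyperplane class. Let $Y_a$ be $\CP^a$ with determinant class $c=x$ if $a$ is even, and $c=2x$ if $a$ is odd. Let $Y_2'$ be $\CP^2$ with $c=3x$. The group $\Omega_4^{\Spinc}\cong\bZ^2$ is detected by the signature $\sigma$ and by $(c^2-\sigma)/8$. It is thus generated by $Y_2$ and $Y_2'$, so $\mathcal F_4=\Omega_4^{\Spinc}$. In particular, the $K3$ surface $K$ lies in $\mathcal F_4$.

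\medskip
\textbf{Step 1: multiples by powers of two.}
\smallskip

Invert $2$. By \eqref{eq:smith}, $\Omega_j^{\Spinc}\cong\widetilde\Omega^{\Spin}_{j+2}(\CP^\infty)$. Under this isomorphism $Y_a$ maps to a generator of $H_{2a+2}(\CP^\infty;\bZ[\frac12])$, since $\int_{Y_a}c^a$ is a power of two. By the spectral sequence, $\Omega_j^{\Spinc}[\frac12]$ is spanned by products $M\times Y_a$, where $M$ is spin of dimension $4l$.

If $a\geq2$, this product is fibered. If $a\leq1$, then $l\geq1$. The class $2^lM-\hat A(M)K^l$ has vanishing $\hat A$-genus, and hence vanishing $\alpha$-invariant. It is fibered by Theorem \ref{thm:stolz}(a). Since $K^l\in\mathcal F_{4l}$, we get $2^lM\times Y_a\in\mathcal F_j$.

\medskip
\textbf{Step 2: odd multiples.}
\smallskip

For $Y\in\Omega_j^{\Spinc}$ with determinant class $c$, put
\[
P_Y(t)=\int_Y\hat A(Y)\,e^{tc/2}.
\]
This polynomial is multiplicative in $Y$ and vanishes for odd $j$. For even $j$ it has degree at most $j/2$ and the parity of $j/2$. For each odd integer $t$, the class $tc$ is the determinant class of a spin$^c$ structure. So $P_Y(t)\in\bZ$ by the index theorem. With $Z=Y_2'-9Y_2$, the Riemann--Roch theorem gives
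\[
P_{Y_1}=t,\qquad P_Z=1,\qquad P_{Y_{2i}}=\binom{(t-1)/2+i}{2i}.
\]
The last polynomial is even of degree $2i$. It vanishes at $t=1,3,\dots,2i-1$ and equals one at $t=2i+1$. Consider an even polynomial of degree at most $2l$ whose values at odd integers lie in $\bZ_{(2)}$. By successive evaluation at $t=1,3,\dots,2l+1$, it is a $\bZ_{(2)}$-linear combination of the $P_{Y_{2i}}$ with $i\leq l$.

Apply this to $P_Y$ if $j=4l$, and to $P_Y/t$ if $j=4l+2$. In both cases $l\geq1$, so the classes $Y_{2i}Z^{l-i}$ and $Y_1Y_{2i}Z^{l-i}$ are fibered. After passing to an odd multiple and subtracting an element of $\mathcal F_j$, we may therefore assume that $P_Y=0$.

Let $(M,x)\in\widetilde\Omega^{\Spin}_{j+2}(\CP^\infty)$ correspond to $Y$. For $i\geq1$,
\[
\int_M\hat A(M)\,x^i=\int_Y\hat A(Y)\,\frac{c/2}{\sinh(c/2)}\,c^{i-1}=0 .
\]
These numbers detect $\widetilde{ko}_{j+2}(\CP^\infty)\otimes\mathbb Q$. Moreover, $\widetilde{ko}_*(\CP^\infty)$ is torsion-free. To see this, note that each quotient $\CP^{2i+2}/\CP^{2i}$ is stably a suspension, of even order, of the cone $C\eta$ on the Hopf map. By Wood's theorem $ko\wedge C\eta\simeq ku$, its reduced $ko$-homology is free and lies in even degrees. The same then holds for $\CP^\infty$ by induction on $i$.

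Thus $(M,x)$ maps to zero in $ko_{j+2}(\CP^\infty)$. By Theorem \ref{thm:stolz}(b), an odd multiple of it is an $\HP^2$-bundle with $x$ pulled back from the base. Under \eqref{eq:smith}, this bundle is sent to its restriction over a codimension two submanifold of the base. That restriction is fibered, so an odd multiple of $Y$ lies in $\mathcal F_j$.
\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of Theorem \ref{thm:class}]
The implication (i)$\Rightarrow$(ii) is immediate, and (ii)$\Rightarrow$(iii) is the theorem of Lichnerowicz and Hitchin \cite{Hit}. Assume (iii). For $m=n-1$, statement (i) is the theorem of Gromov--Lawson and Stolz \cite{GL2,St1}, so let $m\leq n-2$.

Since $\kappa(n,m)<3$, every fibered $n$-manifold has a metric with $C_m>0$ by Theorem \ref{thm:bundle}. The same is true of fibered $(n-2)$-manifolds. For $m\leq n-3$ this follows from Theorem \ref{thm:bundle}, because $\kappa(n-2,m)<\kappa(n,m)$. For $m=n-2$ it follows from Lemma \ref{lem:shrink}, because the base has dimension less than $m$. Applying Lemma \ref{lem:shrink} with $u=0$, we conclude that every linear $\bS^2$-bundle over a fibered $(n-2)$-manifold also has a metric with $C_m>0$.

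By Lemma \ref{lem:bordism} and Theorem \ref{thm:surgery}, it now suffices to find a $\mathcal B$-structure on $N$ as in Lemma \ref{lem:bordism} which is bordant to a disjoint union of $n$-manifolds of these two kinds. Let $s$ be the rank of $H_2(N;\bZ)$.

Suppose first that $N$ is not spin. Since $H_2(N;\bZ)$ is free, $w_2(N)$ is the reduction of a primitive integral class $x_1$. Extend it to a basis $x_1,\dots,x_s$ of $H^2(N;\bZ)$. The spin$^c$ structure with determinant class $x_1$, together with $x_2,\dots,x_s$, defines a map
\[
N\to B\Spinc\times(\CP^\infty)^{s-1}
\]
which is an isomorphism on $\pi_2$. By Proposition \ref{prop:fibered}, its bordism class has a fibered representative.

Now suppose that $N$ is spin with $\alpha(N)=0$. A basis of $H^2(N;\bZ)$ defines a map $N\to B\Spin\times(\CP^\infty)^s$ which is an isomorphism on $\pi_2$. Applying \eqref{eq:smith} repeatedly, we get
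\[
\Omega_n^{\Spin}\big((\CP^\infty)^s\big)\cong\Omega_n^{\Spin}\oplus\bigoplus_{i=0}^{s-1}\Omega_{n-2}^{\Spinc}\big((\CP^\infty)^i\big).
\]
The first component of $[N]$ is its spin bordism class, which is fibered by Theorem \ref{thm:stolz}(a). Since $n-2\geq5$, Proposition \ref{prop:fibered} shows that each remaining component is represented by a linear $\bS^2$-bundle over a fibered $(n-2)$-manifold. This proves (i).
\end{proof}

\end{document}
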